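# Skyrmion charge and an exact bound on the spin stiffness in arbitrarily polarized quantum Hall states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the static nonlinear sigma model of a quantum Hall liquid of arbitrary polarization from the many-electron Hamiltonian. The interaction is taken to be screened and spin independent, and the liquid to be gapped at some value of the Zeeman energy. No wave function or mean field is assumed. We construct many-body states for slowly varying spin textures and determine their charge and energy densities with controlled errors. We then prove that the thermodynamic gap $\Delta$ at zero Zeeman energy and the exact spin stiffness $\rho_s$ obey $|\nu_\uparrow-\nu_\downarrow|\,\Delta\le 8\pi\rho_s$. The constant is optimal, and the inequality extends to integer and fractional Chern ferromagnets. We also bound $\Delta$ by the pair amplitudes of the ground state. Finally, we point out that the inequality can be tested without knowing the polarization.

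---

When the Zeeman energy is small, an incompressible quantum Hall liquid may be fully polarized, partially polarized or unpolarized. In the first two cases it is a ferromagnet, whose magnetization can be bent at little cost. Chern bands in moiré materials support similar ferromagnets without an external field.

Experiments at $\nu=1$ [1] have confirmed the prediction [2,3] that charge enters such a ferromagnet in the form of skyrmions. Here we study these textures at any filling and polarization. We determine their charge, identify the stiffness that governs their energy, and show that their energetics imposes an exact constraint on the ground state.

Sondhi et al. [3] described the fully polarized states by a sigma model for a unit vector $\hat n$. A skyrmion has charge $\nu$, and a skyrmion–antiskyrmion pair costs $8\pi\rho_s$. Moon et al. [4] obtained the coefficients by rotating the spins of the ground state within the Landau level, and Wu and Sondhi [5] treated $\nu=3,5$. Mandal and Ravishankar [6] proposed a sigma model for arbitrary polarization, starting from a Chern–Simons mean field. Their skyrmion charge depends on a choice in the flux attachment which that theory leaves open. Hansson, Karlhede, Leinaas and Nilsson [7] found the charge $\nu_\uparrow-\nu_\downarrow$ from a field theory whose derivation they describe as heuristic. Recently Park and Rosch [8] computed skyrmion energies in Chern bands in the Hartree–Fock approximation, including a term odd in the winding number, and compared them with the Hartree–Fock gap. There are also estimates and lower bounds for the stiffness in terms of band geometry, for filled bands and within restricted approximations [9]. Sum rules give upper bounds on gaps and stiffnesses [10].

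Our goal is to derive the sigma model for the interacting system itself, and to prove that

$$
|e^*|\,\Delta\le 8\pi\rho_s . \tag{1}
$$

Here $\Delta$ is the jump of the chemical potential at zero Zeeman energy, and $\rho_s$ is the Kubo stiffness with all many-body relaxation included. The skyrmion charge $e^*$, in units of the electron charge, is a mixed charge–spin Hall conductance. In Landau levels we shall find $|e^*|=|\nu_\uparrow-\nu_\downarrow|$, which establishes the value of Ref. [7].

The sigma model suggests Eq. (1), but we know of no proof for a general correlated state. There are two obstacles. A texture exposes the two spin species to opposite fluxes, and no partially polarized wave function in such a background is available. Further, a fractional skyrmion cannot be created locally, so the variational principle does not relate its energy to the chemical potential. We overcome both by building states with a finite density of skyrmions out of the unknown ground state.

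We first describe the model. Electrons occupy finitely many orbitals on each site $x$ of $\mathbb Z^2$, with number $N_x$ and spin $\mathbf S_x$. Landau levels will be brought to this form below. We write $B_x$ for the magnetic translate of an operator $B_0$, and all operators conserve particle number. The Hamiltonian is $H=\sum_xh_x$, where $h_0$ is invariant under spin rotations and has exponentially decaying tails. We assume that there is a state $\omega$, with expectation values $\omega(B)$, having two properties.

(A) It is invariant under translations and under spin rotations about the 3-axis. For every $\mu_-\le\mu\le\mu_+$ it minimizes $\omega(h_0-\mu N_0)$ among translation invariant states. We set $\Delta=\mu_+-\mu_-$.

(B) It is a gapped ground state of $H'=H-E_ZS^3$ for some $E_Z$. That is, for some $g>0$ and all local $B$,

$$
\omega(B^\dagger[H',B])\ge g\,\big[\omega(B^\dagger B)-|\omega(B)|^2\big].
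$$

Since $S^3$ is conserved, the Zeeman term in (B) lifts the spin waves without changing the state. The values of $E_Z$ and $g$ do not appear in Eq. (1).

An operator is *almost local* about $x$ if the norms $\|B\|+\sup_r(1+r)^p\|B-\mathbb E_rB\|$ are finite for all $p$. Here $\mathbb E_r$ is the normalized trace over the sites farther than $r$ from $x$. Operator error terms are understood in each of these norms. We use the following standard locality estimates (Ref. [11] and Sec. 2 of Ref. [12]).

- If the $G_x$ are almost local about $x$, with norms growing at most polynomially in $|x|$, then $\sum_x[G_x,B]$ converges absolutely and is almost local.
- If these norms are uniformly bounded, the evolution generated by $\sum_xG_x(u)$ preserves almost locality. The bounds depend only on the norms and the elapsed time.
- Under the evolution $\tau_t$ generated by $H'$, the norms grow at most polynomially in $t$.

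Translation invariance gives $\sum_x\omega([B_x,C_0])=\sum_x\omega([B_0,C_x])$. Since $\omega$ is stationary, it follows that

$$
\sum_x\omega([B_x,h_0])=\sum_x\omega([B_x,N_0])=0 . \tag{2}
$$

We call an operator *transverse* if it is a sum of terms that change $S^3$ by $\pm1$. Its expectation value in $\omega$ vanishes.

We begin by showing that a twist about the magnetization can be undone locally. This is the quasi-adiabatic construction of Refs. [12–14]. Let $X_\chi=\sum_y\chi(y)S^3_y$, with $\chi$ a polynomial. Take a rapidly decaying real function $f$ with $\int f=1$ and with Fourier transform supported in $(-g,g)$. By (B), the operator $\bar B=\int f(t)\tau_t(B)\,dt$ and its adjoint act on the ground state vector as numbers. Hence $\omega([X_\chi,\bar B])=0$. Moreover

$$
B-\bar B=\int w(t)\,\tau_t(i[H',B])\,dt,
$$

where $w(t)=-\int_t^\infty f$ for $t>0$ and $w(t)=\int_{-\infty}^tf$ for $t<0$. The Jacobi identity and the stationarity of $\omega$ move the commutator with $H'$, and then $\tau_t$, onto $X_\chi$. This gives

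$$
\omega([X_\chi,B])=\sum_x\omega([K^\chi_x,B]),\qquad
K^\chi_x=\int w(t)\,\tau_{-t}\big(i[X_\chi,h_x]\big)\,dt . \tag{3}
$$

Each $K_x^\chi$ is Hermitian, almost local and commutes with $S^3$.

Because $h_x$ conserves $S^3$, we may replace $\chi(y)$ by $\chi(y)-\chi(x)$ in $K^\chi_x$. For $\chi=y_1$ the $K_x^\chi$ are therefore translates $K_x$ of a single operator, and we put $K=\sum_xK_x$. For $\chi=y_1^2/2$ we get $K^\chi_x=x_1K_x+K'_x$, where the $K'_x$ are again translates of one operator.

Let $\gamma_u(B)=e^{iuX}Be^{-iuX}$ with $X=\sum_xx_1S^3_x$. By Eq. (3), the uniformly twisted states $\omega_u=\omega\circ\gamma_{-u}$ obey

$$
\partial_u\omega_u(B)=-\omega_u\big(i[\gamma_u(K),B]\big). \tag{4}
$$

This holds for all $u$, however large, and the generator is a sum of uniformly bounded almost local terms.

We now introduce a texture through a smooth frame $U(r)\in SU(2)$, with

$$
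\hat n\cdot\boldsymbol\sigma=U\sigma^3U^{-1},\qquad
U^{-1}\partial_iU=-\tfrac i2\,\mathbf A_i\cdot\boldsymbol\sigma .
$$

We choose the gauge $A^3_2=0$ and call $a=A^3_1$ the twist. Let $A_i^\perp=(A^1_i,A^2_i)$, and let $q=\hat n\cdot(\partial_1\hat n\times\partial_2\hat n)/4\pi$ be the topological density. Since the connection is flat,

$$
\partial_i\hat n\cdot\partial_j\hat n=A^\perp_i\cdot A^\perp_j,\qquad
4\pi q=A_1^\perp\times A_2^\perp=\partial_2a . \tag{5}
$$

The texture is to vary on a large scale $\lambda$, in the sense that

$$
|\partial^p\hat n|\le c\lambda^{-p}\ \ (p=1,2,3),\qquad
|\partial^pa|\le c\lambda^{-1-p}\ \ (p=1,2),\qquad 0\le a\le T . \tag{6}
$$

The constants $c$ and $T$ are fixed as $\lambda\to\infty$, and $T$ need not be small. Any smooth texture $\hat n(r/\lambda)$ that is constant outside a bounded region has such a frame. One transports the frame parallel to $x_2$ and adds a constant to $a$.

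The trial state is built in three steps. First, we run the flow (4) at each site until the local twist is reached. Thus $\omega^{[a]}$ is the solution at $u=T$, starting from $\omega$, of

$$
\partial_u\omega^u(B)=-\omega^u(i[G(u),B]),\qquad
G(u)=\sum_x\Theta\big(a(x)-u\big)\,\gamma_u(K_x). \tag{7}
$$

The step function $\Theta$ may be smoothed over a width $\lambda^{-3}$ without affecting any term kept below.

Second, we let the correlations respond to the bending of $\hat n$. For $i=1,2$, choose any Hermitian, transverse, almost local operator $W^i_0$. Let $W'^{\,i}_0$ be its image under the rotation about the 3-axis that takes $S^1$ into $S^2$. Put

$$
W_x[A]=\sum_i\big(A^1_iW^i_x+A^2_iW'^{\,i}_x\big),\qquad
\mathcal W=\sum_x\gamma^{(x)}_{a(x)}\big(W_x[A(x)]\big),
$$

where $\gamma^{(x)}$ is the twist with its origin moved to $x$. Under rotations about the 3-axis, $W_x[A]$ transforms like $A^\perp\cdot\mathbf S$.

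Third, we rotate the spins on each site by $U(x)$. Writing $\mathcal G_U(B)=\hat U^\dagger B\hat U$ for this rotation, the trial state is

$$
\omega_U(B)=\omega^{[a]}\big(e^{i\mathcal W}\,\mathcal G_U(B)\,e^{-i\mathcal W}\big). \tag{8}
$$

To evaluate Eq. (8) near a given site, take that site as the origin and put $a_0=a(0)$. Let $\Phi_u$ be the Heisenberg evolution of Eq. (7) from $T$ back to $u$, and let $\bar u=\min(u,a_0)$. Differentiating $\omega_{\bar u}(\Phi_uC)$ with the help of Eq. (4), and integrating over $u$, we obtain for any almost local $C$

$$
\omega^{[a]}(C)=\omega_{a_0}(C)-\sum_x\int_{a_0}^{a(x)}du\;\omega_{\bar u}\big(i[\gamma_u(K_x),\Phi_uC]\big).
$$

The integration interval has length $d_x=|a(x)-a_0|=O(|x|\lambda^{-2})$. On it, replacing $u$ by $a_0$ in $\omega_{\bar u}$ and $\gamma_u$ costs $O(d_x)$. After time $u$, the term of $G$ at site $y$ acts for a time at most $d_x+d_y$, so $\Phi_uC=C+O(d_x+\lambda^{-2})$. The commutator decays faster than any power of $|x|$, and these errors therefore add up to $O(\lambda^{-4})$. Replacing $C$ by $\gamma_{a_0}C$ and expanding $a(x)$, we find

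$$
\omega^{[a]}(\gamma_{a_0}C)=\omega(C)-\sum_x(x\cdot\nabla a)\,\omega(i[K_x,C])+O(\lambda^{-3}). \tag{9}
$$

The coefficients are independent of $a_0$. This is the purpose of using the same flow at every site in Eq. (7).

Next we remove the local twist from the frame by writing $U(x)=U(0)\,\tilde U(x)\,e^{-ia_0x_1\sigma^3/2}$. The connection $\tilde{\mathbf A}$ of $\tilde U$ has $\tilde A^3_1=a-a_0$ and $\tilde A^3_2=0$. Its transverse part is given by the components of $\partial_i\hat n$ in the new frame, turned through a right angle. By Eq. (6), the $p$-th derivatives of $\tilde U$ are then $O(\lambda^{-p}(1+|x|)^p)$ for $p\le3$. Hence

$$
\tilde U(x)=\exp\Big[-\tfrac i2\Big(x_i\tilde{\mathbf A}_i(0)+\tfrac12x_ix_j\,\partial_i\tilde{\mathbf A}_j(0)\Big)\cdot\boldsymbol\sigma\Big]+O\big(\lambda^{-3}(1+|x|)^6\big),
$$

with repeated indices summed. Likewise, the covariance of $W_x[A]$ gives

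$$
\tilde{\mathcal W}\equiv\gamma_{-a_0}(\mathcal W)=\sum_x\gamma^{(x)}_{a(x)-a_0}\big(W_x[\tilde A(x)]\big).
$$

This differs from $W=\sum_xW_x[A(0)]$ by transverse terms of order $\lambda^{-2}$, with coefficients growing polynomially in $|x|$.

Now let $B$ be $h_0$ or $N_0$, both of which are spin scalars. The operator in Eq. (8) is then $\gamma_{a_0}C$ with $C=e^{i\tilde{\mathcal W}}\mathcal G_{\tilde U}(B)e^{-i\tilde{\mathcal W}}$. Define

$$
Y=\sum_xx_i\,A_i^\perp\cdot\mathbf S_x,\qquad
Z=\tfrac12\sum_xx_1(x\cdot\nabla a)\,S^3_x ,
$$

with $A^\perp_i$ and $\nabla a$ taken at the origin. Expanding the two exponentials,

$$
C=B+(\text{transverse})+i[Z,B]-\tfrac12[Y,[Y,B]]-[W,[Y,B]]-\tfrac12[W,[W,B]]+O(\lambda^{-3}),
$$

where the transverse terms are $O(\lambda^{-1})$. Inserting this in Eq. (9) gives

$$
\omega_U(B)=\omega(B)+F_B+\omega\Big(i\Big[Z-\sum_x(x\cdot\nabla a)K_x,\,B\Big]\Big)+O(\lambda^{-3}), \tag{10}
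$$

$$
F_B=-\omega\big(\tfrac12[Y,[Y,B]]+[W,[Y,B]]+\tfrac12[W,[W,B]]\big). \tag{11}
$$

By Eq. (3) with $\chi=y_1^2/2$, the coefficient of $\partial_1a$ in Eq. (10) is $\sum_x\omega(i[K'_x,B])$. It vanishes by Eq. (2). The remaining derivative is $\partial_2a=4\pi q$.

For $B=N_0$, both $Y$ and $Z$ commute with $B$. The last term of Eq. (11) vanishes too, because translation invariance turns $\omega([W,[W,N_0]])$ into $\omega([W,[W_0,N]])=0$. Only the term with $K_x$ survives, and

$$
\omega_U(N_x)=\omega(N_0)+e^*q(x)+O(\lambda^{-3}),\qquad
e^*=4\pi\,\omega\Big(i\Big[K_0,\sum_xx_2N_x\Big]\Big). \tag{12}
$$

This is the relation between the electric and topological charge densities. By Eq. (4), $e^*$ is, up to sign, the charge pumped along a cylinder when opposite flux quanta are threaded for the two spins.

For $B=h_0$, the expression $F_B$ is a real quadratic form in $A_1^\perp$ and $A_2^\perp$, invariant under their simultaneous rotation. It is therefore a combination of the scalar and cross products in Eq. (5). The final form of the energy density is

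$$
\omega_U(h_x)=\omega(h_0)+\tfrac12\sum_{ij}\rho_{ij}\,\partial_i\hat n\cdot\partial_j\hat n+Mq(x)+O(\lambda^{-3}). \tag{13}
$$

The errors in Eqs. (12) and (13) are uniform in $x$. The constants $\rho_{ij}$ and $M$ depend on the choice of $W^1,W^2$, but not on the texture or on $T$. Up to sign, $M$ is the many-body counterpart of the topological magnetization of Ref. [8]. The state has the intended magnetization, since Eqs. (8) and (9) give $\omega_U(\mathbf S_x)=\omega(S^3_0)\,\hat n(x)+O(\lambda^{-1})$.

Let us now evaluate $e^*$ for a homogeneous liquid in finitely many Landau levels. We take the interaction to decay exponentially, as the Coulomb interaction does between two gates. Such a system is exactly a lattice system of the kind above; a related use of frames is made in Ref. [15].

Choose the lattice so that $2\pi l^2>1$, where $l$ is the magnetic length. The guiding center coherent states at the sites then form a frame [16], which means that their Gram matrix has a gap above its null space. Its entries decay like a Gaussian, so functions of it that are analytic near its spectrum have exponentially decaying entries [17]. Applying the inverse square root off the null space produces exponentially localized states $\psi_x$ with $\sum_x|\psi_x\rangle\langle\psi_x|=1$.

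The map $\phi\mapsto(\langle\psi_x|\phi\rangle)_x$ embeds each level isometrically in the lattice, as the range of an exponentially decaying projector $P$. We carry the Hamiltonian over with this map, and assign a large energy to each electron outside the range of $P$. These extra orbitals decouple and stay empty. An incompressible liquid that is gapped at some Zeeman energy and chemical potential thus obeys (A) and (B).

Let $R_1,R_2$ be the guiding center coordinates, with $[R_1,R_2]=\pm il^2$, extended by $(1-P)x_i(1-P)$ to the extra orbitals. The one-body operators $b_i=x_i-R_i$ are translation invariant and exponentially local. Write the second quantization of $b_2$ as $L=\sum_xL_x$. The liquid is invariant under the continuous translations generated by $R_2$, so $\sum_xx_2N_x$ may be replaced by $L$ in Eq. (12). Translation invariance and Eq. (3) then give

$$
e^*=4\pi\,\omega(i[K_0,L])=4\pi\,\omega(i[K,L_0])=4\pi\,\omega(i[X,L_0]).
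$$

The last expression is a one-body expectation value. Magnetic translations act irreducibly on the guiding center, so the one-body density matrix is proportional to $P$ in that variable. With $\mathcal T$ the trace per site,

$$
e^*=2\pi(\nu_\uparrow-\nu_\downarrow)\,\mathcal T\big(iP[x_1,b_2]\big)
=-2\pi(\nu_\uparrow-\nu_\downarrow)\,\mathcal T\big(iP[R_1+b_1,R_2]\big).
$$

The term with $b_1$ is the trace of $[Pb_1P,\,x_2-b_2]$. It vanishes because a commutator with $x_2$ has no diagonal entries and $\mathcal T$ is cyclic on translation invariant operators. Since $\mathcal T(P)=1/2\pi l^2$,

$$
e^*=\pm(\nu_\uparrow-\nu_\downarrow), \tag{14}
$$

with the sign fixed by the direction of the field. The consequences are as follows.

(i) *Fully polarized states:* The charge is $\nu$, as in Refs. [3,4,6].

(ii) *Partially polarized states:* For the composite fermion state with $p_\uparrow$ and $p_\downarrow$ filled levels and $2s$ attached flux quanta, the charge is

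$$
|e^*|=\frac{|p_\uparrow-p_\downarrow|}{2s(p_\uparrow+p_\downarrow)+1}.
$$

At $\nu=3/7$ this is $1/7$, whereas the two prescriptions of Ref. [6] give $3/8$ and $1/3$. There is no ambiguity left for experiment to resolve.

(iii) *Unpolarized states:* Textures carry no charge, and Eq. (1) reduces to $\rho_s\ge0$.

We turn to the spin stiffness. Put $X_i=\sum_xx_iS^1_x$, $j^i_0=i[X_i,h_0]$ and $W^i=\sum_xW^i_x$. From Eq. (11),

$$
\rho_{ii}=\omega(i[X_i,j^i_0])+2\,\omega(i[W^i,j^i_0])-\omega([W^i,[W^i,h_0]]). \tag{15}
$$

We shall see below that this is nonnegative for every $W^i$. We define

$$
\rho_s=\Big(\inf_{W^1}\rho_{11}\;\inf_{W^2}\rho_{22}\Big)^{1/2}. \tag{16}
$$

For an isotropic liquid the two factors are equal.

The infimum is the Kubo stiffness. To see this, give the transverse operators the inner product $\langle B|C\rangle=\sum_x\omega(B_x^\dagger C_0)$, which converges because the gap implies clustering [18]. The commutators with $H$ and $H'$ define self-adjoint operators on this space. They differ by $\pm E_Z$, and $H'\ge g$. The last two terms of Eq. (15) equal

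$$
-4\,\mathrm{Im}\langle W^i|j^i\rangle+2\langle W^i|H|W^i\rangle .
$$

Let $\varphi$ be smooth with compact support in $(0,\infty)$. Averaging $\tau_t(B)$ against its Fourier transform gives an almost local $B_\varphi$ with $|B_\varphi\rangle=\varphi(H')|B\rangle$ and $|B_\varphi^\dagger\rangle=0$. The Hermitian choices $W^i_0=B_\varphi+B_\varphi^\dagger$, and their sums, therefore give a complex subspace that is a core for $H$. Completing the square,

$$
\inf\rho_{ii}=\omega(i[X_i,j^i_0])-2\,\langle j^i|H^{-1}|j^i\rangle . \tag{17}
$$

The second term is the full response of the liquid to a spiral, through the spin current $j^i$. It is absent when the spins are rotated rigidly.

Any particular $W^i$ gives an upper bound on $\rho_s$. Consider a single Landau level with pair interaction $V$ and pseudopotentials $V_m$. Choose $W^i$ so that $X_i+W^i$ is the sum of $R_iS^1$ over the electrons. The commutator $[X_i,W^i]$ is translation invariant, so it does not contribute, by Eq. (2). Hence $\rho_{ii}=r^1_i$, where $r^b_i$ is minus the double commutator of $H$ with $\sum R_iS^b$, per unit area. Since $R_i$ generates translations,

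$$
r^b_1+r^b_2=\frac{l^4}{\text{area}}\Big\langle\sum_{\alpha<\beta}(S^b_\alpha-S^b_\beta)^2\,\nabla^2V(\mathbf R_\alpha-\mathbf R_\beta)\Big\rangle .
$$

Symmetry gives $r^1_i=r^2_i$. Also $r^3_i\ge0$ by (A), because a twist about the 3-axis leaves the state translation invariant. Thus $\rho_s\le\frac14\sum_{i,b}r^b_i$.

The sum $\sum_b(S^b_\alpha-S^b_\beta)^2$ is 3 for a singlet pair, which has even relative angular momentum $m$, and 1 for a triplet pair, which has odd $m$. The Laguerre recurrence gives the pseudopotentials of $l^2\nabla^2V$. If $\mathcal N_m$ is the number of pairs per flux quantum with relative angular momentum $m$, we obtain

$$
8\pi\rho_s\le\sum_{m\ge0}\big[2+(-1)^m\big]\,\mathcal N_m\,\big[(m+1)V_{m+1}-(2m+1)V_m+mV_{m-1}\big]. \tag{18}
$$

For full polarization the right side is $8\pi$ times the stiffness of Ref. [4]. Equation (18) holds at any polarization and needs only the spin-summed pair correlation.

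We come now to the energetics. For any state $\omega'$, any rectangle $\Lambda$ and any $\mu\in[\mu_-,\mu_+]$,

$$
\sum_{x\in\Lambda}\big[\omega'(h_x-\mu N_x)-\omega(h_0-\mu N_0)\big]\ge-C_0|\partial\Lambda| , \tag{19}
$$

where $C_0$ depends only on $h_0$. To prove this, tile the plane with independent copies of $\omega'$ restricted to $\Lambda$, and average over translations. The resulting state obeys the bound in (A). The tiling changes the energy in $\Lambda$ only through the tails of the $h_x$ that cross the boundary, and their norms add up to at most a constant times $|\partial\Lambda|$.

As a first application, take the spiral $U=e^{-ix_i\sigma^1/2\lambda}$, which has $q=0$. Letting $\Lambda$ and then $\lambda$ grow in Eqs. (13) and (19) shows that $\rho_{ii}\ge0$.

To prove Eq. (1) we need enough topological charge to outweigh the boundary term in Eq. (19). We obtain it by stacking helical domain walls, of the kind met at textured edges [19]. Let $\theta(t)$ rise smoothly from $0$ to $\pi$ on $[0,1]$ and be constant near both ends. Take $\lambda$ to be an integer, let $k=\kappa/\lambda$ with $\kappa$ of either sign, and define

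$$
v(x_1,x_2)=e^{-ikx_1\sigma^3/2}\,e^{-i\theta(x_2/\lambda)\sigma^2/2}\,e^{ikx_1\sigma^3/2}.
$$

This frame describes the wall $\hat n=(\sin\theta\cos kx_1,\ \sin\theta\sin kx_1,\ \cos\theta)$. It has $A^3_2=0$ and $A^3_1=k(\cos\theta-1)$. It equals $1$ at the lower edge and $(-i\sigma^2)e^{ikx_1\sigma^3}$ at the upper edge.

Let $J$ be the integer part of $T/2|k|$. In the strips $j\lambda\le x_2\le(j+1)\lambda$, for $j=0,\dots,J-1$, set

$$
U=(-i\sigma^2)^j\;v(x_1,x_2-j\lambda)\;e^{-i(a_*-2jk)x_1\sigma^3/2}, \tag{20}
$$

and continue $U$ independently of $x_2$ outside the stack. The strips join smoothly, and the twist is $a=a_*-2jk+k(\cos\theta-1)$. We take $a_*=T$ for $k>0$ and $a_*=0$ for $k<0$, so that Eq. (6) holds.

Each wall carries topological charge $-k/2\pi$ per unit length. Since $\partial_1\hat n\cdot\partial_2\hat n=0$, its gradient energy per unit length is

$$
\frac1{2\lambda}\int_0^1dt\,\big(\rho_{11}\kappa^2\sin^2\theta+\rho_{22}\dot\theta^2\big).
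$$

Write $\rho=\sqrt{\rho_{11}\rho_{22}}$, increasing the $\rho_{ii}$ slightly if one of them vanishes. On the whole line, the Belavin–Polyakov profile [20] $\dot\theta=|\kappa|\sqrt{\rho_{11}/\rho_{22}}\,\sin\theta$ gives exactly $2|k|\rho$. For large $|\kappa|$ this profile, centered at $t=1/2$, has exponentially small tails. Given $\delta>0$, we can therefore fix $|\kappa|$ and $\theta$ so that the energy is at most $2|k|\rho(1+\delta)$.

Apply Eq. (19) to $\omega_U$ and to a rectangle covering the $J\lambda$ rows of the stack. Divide by the width of the rectangle and let the width tend to infinity. The right side becomes $-2C_0$.

Next let $\lambda\to\infty$ at fixed $T$. There are $O(\lambda^2)$ rows, so the errors in Eqs. (12) and (13) sum to $O(\lambda^{-1})$. The error from replacing sums over rows by integrals is of the same order. Since $2J|k|\to T$, we are left with

$$
T\Big[(1+\delta)\rho\mp\frac{M-\mu e^*}{4\pi}\Big]\ge-2C_0 ,
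$$

for the two signs of $\kappa$. None of $C_0$, $\rho$, $M$ and $e^*$ depends on $T$. Letting $T\to\infty$ and then $\delta\to0$, we conclude that

$$
|M-\mu e^*|\le4\pi\sqrt{\rho_{11}\rho_{22}}\qquad\text{for all }\mu\in[\mu_-,\mu_+]. \tag{21}
$$

Thus skyrmions and antiskyrmions separately limit the two ends of the plateau. Using Eq. (21) at $\mu_+$ and $\mu_-$ eliminates $M$ and gives $|e^*|\Delta\le8\pi\sqrt{\rho_{11}\rho_{22}}$. Taking the infimum over $W^1$ and $W^2$ proves Eq. (1).

In particular, every state obeying (A) and (B) with $e^*\Delta\ne0$ has a strictly positive stiffness, whatever its topological order or band geometry. For a homogeneous liquid in one Landau level, Eqs. (1), (14) and (18) combine to give

$$
|\nu_\uparrow-\nu_\downarrow|\,\Delta\;\le\;8\pi\rho_s\;\le\;\sum_{m\ge0}\big[2+(-1)^m\big]\,\mathcal N_m\,\big[(m+1)V_{m+1}-(2m+1)V_m+mV_{m-1}\big]. \tag{22}
$$

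The constant in Eq. (1) cannot be improved, as the hard-core model [21] at $\nu=1$ shows. When only $V_0>0$ is present, the energy per flux quantum is $2V_0\langle n_\uparrow n_\downarrow\rangle$. Here $n_\uparrow$ and $n_\downarrow$ are the occupations of a coherent state orbital, and the average includes its position. Since $n_\uparrow n_\downarrow\ge\max(0,\,n_\uparrow+n_\downarrow-1)$, the filled level obeys (A) for $0\le\mu\le2V_0$. It obeys (B) with $g=E_Z>0$, because every neutral excitation reverses a spin. As $\mathcal N_0=0$ and $\mathcal N_1=2$, the right side of Eq. (22) is $2V_0=\Delta$. Both inequalities are then equalities.

The scope of these results should be kept in mind. The gap (B) is an assumption, and the unscreened Coulomb interaction is not covered. We have treated static textures only, and say nothing about their statistics. Nor does Eq. (1) decide whether skyrmions are the cheapest charges in a given partially polarized state. The affirmative answer of Ref. [6] for fractional states rests on values of $e^*$ that Eq. (14) excludes, so that question has to be examined anew.

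Finally, we remark on how the bound can be tested. In the sigma model of an isotropic liquid, the spin wave energy is $Dk^2$ with $D=4\pi l^2\rho_s/|\nu_\uparrow-\nu_\downarrow|$. With this standard identification, Eq. (1) reads

$$
\Delta\le 2D/l^2 .
$$

The filling and the polarization have cancelled. The gap cannot exceed the cyclotron energy of a particle with the charge of the electron and the mass of the spin wave. A compressibility measurement and a spin wave measurement, both extrapolated to zero Zeeman energy, are therefore enough to check it.

In summary, we have constructed textured many-body states for a gapped quantum Hall ferromagnet of any polarization. Their charge density is $\nu_\uparrow-\nu_\downarrow$ times the topological density, up to sign, and their energy is that of a sigma model whose stiffness can be brought arbitrarily close to the Kubo value. A stack of such textures yields the optimal bound $8\pi\rho_s\ge|e^*|\Delta$, for Landau levels and lattice Chern ferromagnets alike. It also bounds the gap by the pair amplitudes of the ground state.
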